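\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\HH{\mathbb{H}}
\newcommand\gam{\Gamma}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Artin groups and hyperbolic $3$--manifold groups]{Two-dimensional right-angled Artin groups and finite volume hyperbolic $3$--manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gam$ be a finite triangle-free graph. We prove that if the right-angled Artin group $A(\gam)$ contains the fundamental group of a finite volume hyperbolic $3$--manifold, then the cube with one vertex deleted is a full subgraph of $\gam$. This strengthens a theorem of Koberda on graphs of girth at least five, and no larger subgraph is forced. We characterize the planar triangle-free graphs for which $A(\gam)$ contains such a group. We then show that no computable characterization exists in general: the question is undecidable, already for bipartite graphs.
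\end{abstract}

\maketitle

\section{Introduction}
For a finite simplicial graph $\gam$, the right-angled Artin group $A(\gam)$ has a generator for each vertex and a commutation relation for each edge; see~\cite{Charney}. Making the generators into involutions gives the right-angled Coxeter group $W(\gam)$. The group $A(\gam)$ has dimension at most two exactly when $\gam$ is triangle-free. A \emph{square} in a graph will mean a $4$--cycle.

By work of Agol and Wise~\cite{Agol,Wise}, every finite volume hyperbolic $3$--manifold has a finite cover whose fundamental group embeds in some $A(\gam)$. Much less is known about which graphs occur. Answering a question of Reid, Koberda~\cite{Koberda} recently proved that graphs of girth at least five do not. In other words, a triangle-free graph that occurs must contain a square. His proof starts from the observation that, in girth at least five, every subgroup $\Z^2$ contains a conjugate of a nonzero power of a vertex. This fails once $\gam$ has a square.

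In this note we treat graphs of girth four. The \emph{gear} is the graph obtained from a hexagon by joining a seventh vertex to three alternate vertices. Equivalently, it is the $1$--skeleton of the $3$--cube with one vertex deleted.

\begin{thm}\label{thm:main}
Let $\gam$ be a triangle-free graph that does not contain the gear as a full subgraph, and let $M$ be a finite volume hyperbolic $3$--manifold. Then $\pi_1(M)$ does not embed in $A(\gam)$.
\end{thm}

The gear contains a square, so Koberda's theorem is a special case. Theorem~\ref{thm:main} also applies to every triangle-free graph without a full hexagon, and to the Cartesian product of any two graphs of girth at least five. It is the best statement of its kind:

\begin{cor}\label{cor:sharp}
For a finite graph $\Lambda$, the following are equivalent.
\begin{enumerate}
\item Whenever $\gam$ is triangle-free and $A(\gam)$ contains a finite volume hyperbolic $3$--manifold group, $\Lambda$ is a full subgraph of $\gam$.
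\item $\Lambda$ is a full subgraph of the gear.
\end{enumerate}
\end{cor}

For planar graphs we obtain a complete answer.

\begin{thm}\label{thm:planar}
For a planar triangle-free graph $\gam$, the following are equivalent.
\begin{enumerate}
\item $A(\gam)$ contains a finite volume hyperbolic $3$--manifold group.
\item $\gam$ has a nonempty subgraph in which every vertex has degree at least three and every edge lies in at least two squares.
\item $\gam$ has a full subgraph dual to a right-angled ideal polyhedron in $\HH^3$.
\end{enumerate}
\end{thm}

Condition (2) can be tested in polynomial time, by repeatedly deleting the vertices and edges that violate it. Koberda remarks that it seems difficult in general to tell whether a given right-angled Artin group contains a finite volume hyperbolic $3$--manifold group. We show that it is algorithmically impossible, already in girth four.

\begin{thm}\label{thm:undecidable}
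There is no algorithm which decides, given a finite bipartite graph $\gam$, whether $A(\gam)$ contains a finite volume hyperbolic $3$--manifold group. The same holds for $W(\gam)$.
\end{thm}

As in~\cite{Koberda}, we play the cusp subgroups of $\pi_1(M)$ against the large centralizers of $A(\gam)$, but we use neither virtual fibering nor a splitting theorem. The proof of Theorem~\ref{thm:main} sets a large sphere in $\HH^3$ against an asphericity property of full subgraphs. This is in the spirit of work of Januszkiewicz--\'Swi\c{a}tkowski on systolic groups~\cite{JS}, and the diagram moves we use are those of Hoda's quadric complexes~\cite{Hoda}. For the relation between planar graphs and $3$--manifolds in the Coxeter setting, see~\cite{HNT}. Theorem~\ref{thm:undecidable} is a reduction from the periodic tiling problem~\cite{GK}. Other undecidable problems about subgroups of right-angled Artin groups, concerning isomorphism, conjugacy and membership, were found by Bridson~\cite{Bridson} and Kazachkov~\cite{Kazachkov}.

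Triangles must be excluded in Theorem~\ref{thm:main}. The icosahedral graph has no full square, while its Artin group contains a finite index subgroup of the reflection group of the right-angled dodecahedron (see Lemma~\ref{lem:commutator}). Closed manifolds arise only for graphs with triangles, and we do not address the decision problem restricted to closed manifolds.

\section{Reduction to flats and a supply of examples}\label{sec:flats}

All hyperbolic $3$--manifolds below have finite volume, and $\gam$ is triangle-free unless stated otherwise. For a set $S$ of vertices, $S^\perp$ is the set of vertices adjacent to every element of $S$, and $A(S)$ is the subgroup generated by $S$. Two nonempty sets $X,Y$ are \emph{joined} if $Y\subseteq X^\perp$. In that case neither set contains adjacent vertices, $A(X\cup Y)=A(X)\times A(Y)$, and $X^\perp\cap Y^\perp=\varnothing$.

Let $E$ be the universal cover of the Salvetti complex of $A(\gam)$. It is a CAT(0) cube complex of dimension at most two, whose $1$--skeleton is the Cayley graph. Its edges and hyperplanes are labelled by vertices of $\gam$. We identify a coset $gA(S)$ with the convex subcomplex that it spans. We use the following standard facts; see~\cite{Charney,WiseCBMS}.
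\begin{itemize}
\item Two hyperplanes that cross have adjacent labels, and they cross in exactly one $2$--cell.
\item Every hyperplane dual to a shortest edge path between two convex subcomplexes separates them.
\item Three convex subcomplexes that meet pairwise have a common vertex (the Helly property).
\end{itemize}

Suppose that $G=\pi_1(M)\leq A(\gam)$, where $M$ is a hyperbolic $3$--manifold. Passing to a cover, we assume that $M$ is orientable. Since $G$ has cohomological dimension at most two, $M$ has cusps. Each maximal parabolic subgroup $P\cong\Z^2$ is malnormal in $G$, and is the centralizer in $G$ of each of its nontrivial elements. Remove from $\HH^3$ an invariant family of open horoballs with disjoint closures, one for each $P$. The group $G$ acts cocompactly on the remaining space $\Omega$, whose boundary is a union of horospheres $H_P$.

By the Flat Torus Theorem~\cite[II.7.1]{BH}, each $P$ acts cocompactly by translations on a flat plane $\Phi_P\subseteq E$. We choose these planes equivariantly and call them \emph{cusp flats}. Since $\dim E\leq 2$, a cusp flat is a convex subcomplex, tiled like the standard grid. The labels of its horizontal edges and of its vertical edges form two joined sets, which we call its \emph{alphabets}. Since $E$ is contractible, there is a $G$--equivariant map
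\[f\colon\Omega\longrightarrow E\]
which restricts to a homeomorphism $H_P\longrightarrow\Phi_P$ for each $P$.

\begin{lemma}\label{lem:independent}
Let $X$ and $Y$ be joined, and suppose that $\Phi_P$ and $\Phi_{P'}$ both meet a coset $gA(X\cup Y)$. If $X$ contains an alphabet of $\Phi_P$ and $Y$ contains an alphabet of $\Phi_{P'}$, then $P=P'$.
\end{lemma}
\begin{proof}
Let $h$ be a vertex of $\Phi_P$ in the coset. Some $1\neq p\in P$ translates the grid line through $h$ whose labels lie in $X$. Thus $p\in hA(X)h^{-1}=gA(X)g^{-1}$. Likewise, some $1\neq p'\in P'$ lies in $gA(Y)g^{-1}$. These elements commute, so $P=P'$.
\end{proof}

In particular, distinct maximal parabolic subgroups have distinct flats. Moreover, if two distinct cusp flats meet, then no alphabet of one is joined to an alphabet of the other.

\begin{lemma}\label{lem:even}
Every $2$--cell of $E$ lies in a finite and even number of cusp flats.
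\end{lemma}
\begin{proof}
The boundary of $\Omega/G$ represents zero in $H_2(\Omega/G;\Z/2)$. Its image in $E/G$ is the cellular cycle given by the sum of the tori $\Phi_P/P$, one for each cusp. As $E/G$ has no $3$--cells, this cycle vanishes. The number of $2$--cells of these tori that map to the orbit of a given $2$--cell of $E$ is the number of cusp flats containing that cell.
\end{proof}

\begin{lemma}\label{lem:core}
Each alphabet of a cusp flat has at least two elements, and $\gam$ satisfies condition (2) of Theorem~\ref{thm:planar}.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the union, over all cusp flats, of the complete bipartite graphs spanned by their two alphabets. Take a cusp flat with alphabets $X,Y$, and let $a\in X$ and $b\in Y$. It has a $2$--cell with labels $a,b$. By Lemma~\ref{lem:even}, this cell lies in a second cusp flat, with alphabets $X'\ni a$ and $Y'\ni b$.

By Lemma~\ref{lem:independent}, some $x\in X$ is not adjacent to some $y'\in Y'$, and some $x'\in X'$ is not adjacent to some $y\in Y$. Then $x\notin X'$, $x'\notin X$, $y\notin Y'$ and $y'\notin Y$. So $a,x,x'$ are distinct neighbors of $b$ in $\Lambda$, and $b,y,y'$ are distinct neighbors of $a$. The edge $ab$ lies in the two squares $(a,b,x,y)$ and $(a,b,x',y')$.
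\end{proof}

Our examples rest on two known results. The first goes back to Droms--Servatius--Servatius~\cite{SDS} and Droms~\cite{Droms}, and it allows triangles.

\begin{lemma}\label{lem:commutator}
For any finite graph $\gam$, the commutator subgroup of $W(\gam)$ has finite index and embeds in $A(\gam)$.
\end{lemma}

Indeed, this subgroup is the fundamental group of the union of those faces of the cube $[0,1]^{V(\gam)}$ whose directions span a clique, and that union maps to the Salvetti complex by a local isometry.

Call a nonempty finite simplicial graph $L\subset S^2$ \emph{polyhedral} if every vertex has degree at least three, every face is a disk bounded by a square, and every square bounds a face. Observe that if every square of a graph in $S^2$ bounds a face and the graph contains $K_{2,3}$, then it equals $K_{2,3}$. A polyhedral graph therefore contains no $K_{2,3}$, and two of its faces meet in at most a vertex or an edge. Andreev's theorem~\cite{Andreev}, as stated in~\cite[Theorem 2.1]{Atkinson}, now specializes to the following.

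\begin{thm}\label{thm:andreev}
A polyhedral graph $L$ is dual to a right-angled ideal polyhedron in $\HH^3$. In particular, $W(L)$ is a lattice in $\operatorname{Isom}(\HH^3)$.
\end{thm}

For $n\geq 1$, let $L^n$ be the graph obtained by cutting the boundary of $[0,n]^3$ into unit squares. A $4$--cycle in $\Z^3$ bounds a unit square, and a unit square with all its vertices on the boundary of $[0,n]^3$ lies in that boundary. So $L^n$ is polyhedral, and $A(L^n)$ contains a hyperbolic $3$--manifold group. The graph $L^1$ is the cube.

\section{Right-angled Artin groups on graphs without gears}\label{sec:gear}

We call a triangle-free graph \emph{gear-free} if the gear is not a full subgraph of it. This is equivalent to the following condition.
\begin{itemize}
\item[$(*)$] If $a,b,c$ are neighbors of a vertex $v$, and if $x\in\{a,b\}^\perp$, $y\in\{b,c\}^\perp$ and $z\in\{c,a\}^\perp$, then one of $x,y,z$ is adjacent to all of $a,b,c$.
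\end{itemize}
Indeed, seven vertices violating $(*)$ are distinct, and any further edge between them would create a triangle. Throughout this section, $\gam$ is gear-free. We first pass this property to the \emph{crossing graph} of $E$, whose vertices are the hyperplanes and whose edges record crossings.

\begin{lemma}\label{lem:cross}
Let $\sigma$ be a geodesic edge path in $E$ whose set of labels $S$ contains no adjacent vertices, and let $m$ be an interior vertex of $\sigma$. Let $a$ and $b$ be the hyperplanes dual to the first and last edges of $\sigma$. A hyperplane crosses both $a$ and $b$ if and only if it is dual to an edge of the tree $mA(S^\perp)$.
\end{lemma}
\begin{proof}
The ``if'' direction is visible in the product $mA(S\cup S^\perp)$. Conversely, let $x$ cross $a$ and $b$, and let $\xi$ be a shortest edge path that starts at $m$ and ends with an edge dual to $x$. Any other hyperplane $k$ dual to $\xi$ separates $m$ from $x$, so $k\neq a,b$.

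Suppose that $k$ does not cross $b$. Then $b$ lies on the same side of $k$ as $x$, so $k$ is dual to an edge of $\sigma$ between $m$ and $b$. The label of $k$ then lies in $S$, so $k$ does not cross $a$ either. Hence $k$ is also dual to an edge of $\sigma$ between $m$ and $a$, which is impossible for a geodesic.

By symmetry, every hyperplane dual to $\xi$ crosses both $a$ and $b$. It then crosses the remaining hyperplanes dual to $\sigma$, since these separate $a$ from $b$. So all labels of $\xi$ lie in $S^\perp$.
\end{proof}

\begin{lemma}\label{lem:transfer}
The crossing graph of $E$ is triangle-free and gear-free.
\end{lemma}
\begin{proof}
The labels of a triangle would form a triangle in $\gam$. Suppose that hyperplanes $v,a,b,c,x,y,z$ violate $(*)$, and let $v'$ be the label of $v$. Then $a,b,c$ are dual to three edges of a tree $gA(\{v'\}^\perp)$ running alongside $v$. None of these edges lies between the other two; for example, if $c$ separated $a$ from $b$ then $x$ would cross $c$. They are therefore the terminal edges of the legs of a tripod. Let $m$ be its center and let $S_a,S_b,S_c$ be the sets of labels on its legs.

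By Lemma~\ref{lem:cross}, $x$ is dual to an edge of $mA((S_a\cup S_b)^\perp)$. Since $x$ does not cross $c$, some $x'\in(S_a\cup S_b)^\perp$ is not adjacent to some $c'\in S_c$. Choose $y',a'$ and $z',b'$ in the same way. Then $v',a',b',c',x',y',z'$ violate $(*)$ in $\gam$.
\end{proof}

We call a square \emph{isolated} if each pair of its opposite vertices has exactly two common neighbors.

\begin{lemma}\label{lem:isolated}
Let $Q$ be an isolated square in a triangle-free, gear-free graph $\Delta$, possibly infinite. Let $K$ be obtained from $\Delta$ by attaching a disk along every square other than $Q$. Then $Q$ is not null-homotopic in $K$.
\end{lemma}
\begin{proof}
Otherwise, take a van Kampen diagram for $Q$ with the fewest faces, and add an outer face to make a sphere. The boundary of each face maps injectively onto a square of $\Delta$, and only the outer face maps to $Q$. By Euler's formula, some vertex $v$ has degree two or three. We name vertices by their images in $\Delta$. Note that a closed path of length four which is not a square is null-homotopic in $\Delta$.

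Suppose that $v$ has degree two, with faces $(v,a,x,b)$ and $(v,a,y,b)$. Deleting $v$ merges them into one face $(x,a,y,b)$. If $x\neq y$, then $a$ and $b$ have three common neighbors, so none of these three faces maps to $Q$. If $x=y$, then the two old faces have the same image, which therefore is not $Q$, and the new face does not map to a square.

Suppose that $v$ has degree three, with faces $(v,a,x,b)$, $(v,b,y,c)$ and $(v,c,z,a)$. By $(*)$ we may assume that $x$ is adjacent to $c$ in $\Delta$. Delete $v$ and insert an edge $xc$, obtaining two faces $(x,b,y,c)$ and $(x,c,z,a)$. The vertices $v$ and $x$ have three common neighbors, so $(v,a,x,b)$ is not $Q$. If $x\neq y$, then $b$ and $c$ have three common neighbors, so neither $(v,b,y,c)$ nor $(x,b,y,c)$ is $Q$. If $x=y$ the same holds, since then $v$ and $y$ have three common neighbors and $(x,b,y,c)$ is not a square. The two faces containing $z$ are handled symmetrically.

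In both cases the outer face is untouched, and we obtain a null-homotopy of $Q$ in $K$ that uses fewer disks. This is a contradiction.
\end{proof}

Now suppose that $G=\pi_1(M)\leq A(\gam)$, with the notation of Section~\ref{sec:flats}. We will produce an isolated square from a cusp. After conjugating $G$, some cusp flat $\Phi=\Phi_P$ contains the vertex $1$. Let $X$ and $Y$ be its alphabets.

On the grid line of $\Phi$ through $1$ with labels in $X$, choose a segment that uses every label of $X$ and has $1$ as an interior vertex. Let $a,a'$ be the hyperplanes dual to its first and last edges. Delete these two open edges from the tree $A(Y^\perp)$, and let $C_X$ be the component containing $1$. Exchanging the roles of $X$ and $Y$, we obtain hyperplanes $b,b'$ and a subtree $C_Y\subseteq A(X^\perp)$.

Let $C$ be the smallest convex subcomplex containing $C_X\cup C_Y$. The hyperplanes crossing $C$ are exactly those dual to edges of $C_X\cup C_Y$. None of $a,a',b,b'$ is among them, so $C\cap\Phi$ is a finite rectangle. The complex $C$ itself may be infinite, but we have:

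\begin{lemma}\label{lem:finite}
Every $G$--orbit contains only finitely many vertices of $C$.
\end{lemma}
\begin{proof}
Let $g$ be a vertex of $C$, and let $g_1$ and $g_2$ be the vertices of $A(Y^\perp)$ and $A(X^\perp)$ nearest to $g$. A hyperplane separating $1$ from $g$ crosses exactly one of these two trees. Those crossing the first tree are exactly the hyperplanes separating $1$ from $g_1$, and similarly for the second. If $h_i$ separates $1$ from $g_i$ for $i=1,2$, then $1,g_1,g_2,g$ occupy all four quadrants of $h_1$ and $h_2$, so these hyperplanes cross. Thus every letter of $g_1$ is adjacent to every letter of $g_2$. It follows that $g_1g_2$ is separated from $1$ by the same hyperplanes as $g$, whence $g=g_1g_2$.

Suppose that an orbit contains infinitely many vertices of $C$. Then it contains infinitely many for which the sets of letters of $g_1$ and of $g_2$ are the same. Fix one of these, say $g$, and let $g'$ be any other. The element $\gamma=g'g^{-1}\in G$ factors as $\gamma_1\gamma_2$, where
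\[\gamma_1=g_1'g_1^{-1}\in A(Y^\perp),\qquad \gamma_2=g_2'g_2^{-1}\in A(X^\perp).\]
Choose nontrivial elements $p\in P\cap A(X)$ and $q\in P\cap A(Y)$. Then $\gamma p\gamma^{-1}=\gamma_1p\gamma_1^{-1}$ lies in $A(Y^\perp)$. It therefore commutes with $q$, and so lies in $P$. By malnormality, $\gamma\in P$.

Now $C$, $\gamma C$ and $\Phi$ meet pairwise. By the Helly property, $C\cap\Phi$ meets its translate by $\gamma$. This leaves only finitely many possibilities for $\gamma$, a contradiction.
\end{proof}

Let $\Delta$ be the full subgraph of the crossing graph spanned by the hyperplanes dual to edges with exactly one endpoint in $C$. These hyperplanes do not cross $C$, and none of them separates another from $C$. The square $Q=(a,b,a',b')$ lies in $\Delta$, and it is isolated there. Indeed, by Lemma~\ref{lem:cross}, a hyperplane crossing $b$ and $b'$ is dual to an edge of $A(Y^\perp)$. Unless it is $a$ or $a'$, it either crosses $C$ or is separated from $C$ by $a$ or $a'$, and so it is not in $\Delta$. The other diagonal of $Q$ is symmetric. Let $K$ be the complex of Lemma~\ref{lem:isolated}.

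For a vertex $h$ of $\Delta$, let $h^+$ be the open half-space bounded by $h$ that misses $C$, and put $O=\bigcup_h h^+$. Every convex subcomplex disjoint from $C$ lies in some $h^+$, as one sees from the first edge of a shortest path from $C$ to it. Two of these half-spaces meet exactly when their hyperplanes cross. So the nerve of this cover of $O$ is $\Delta$, and a partition of unity gives a map $\nu\colon O\longrightarrow\Delta$.

\begin{lemma}\label{lem:loops}
The set $\Phi\setminus O$ is a compact rectangle, and $\nu$ restricts to a homotopy equivalence $\Phi\cap O\longrightarrow Q$. If $\Psi\neq\Phi$ is a cusp flat, then $\nu$ sends every loop in $\Psi\cap O$ to a loop that is null-homotopic in $K$.
\end{lemma}
\begin{proof}
Let $\Psi$ be any cusp flat. If it misses $C$ then $\Psi\subseteq O$, and there is nothing to prove. Otherwise $\Psi\cap C$ is convex, and it is finite by Lemma~\ref{lem:finite}. So it is a rectangle, possibly degenerate. The four hyperplanes that immediately surround it in $\Psi$ form a square $Q_\Psi$ of $\Delta$. Any other hyperplane crossing $\Psi$ either crosses $C$ or is separated from $C$ by one of these four. Hence exactly four of the sets $h^+$ meet $\Psi$. They do so in four half-planes surrounding a compact rectangle, and $\nu$ restricts to a homotopy equivalence $\Psi\cap O\longrightarrow Q_\Psi$.

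Clearly $Q_\Phi=Q$. Suppose that $Q_\Psi=Q$. Then $\Psi$ contains the $2$--cell in which $a$ crosses $b$, so $\Psi$ meets $\Phi$. One of the two parallel families of hyperplanes crossing $\Psi$ crosses both $b$ and $b'$. By Lemma~\ref{lem:cross}, an alphabet of $\Psi$ lies in $Y^\perp$, and Lemma~\ref{lem:independent} gives $\Psi=\Phi$. So for $\Psi\neq\Phi$, the square $Q_\Psi$ bounds a disk of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $E\setminus O$ lies in the union of the closed cells that meet $C$. Since $G$ acts cocompactly on $\Omega$, Lemma~\ref{lem:finite} implies that $N=f^{-1}(E\setminus O)$ is compact. Choose a round sphere $\Sigma\subset\HH^3$, centered on $H_P$, that encloses $N$ and is tangent to none of the horospheres. The horoballs cut finitely many disjoint round disks out of $\Sigma$. Thus $\Sigma\cap\Omega$ is a sphere with holes, and $\nu\circ f$ maps it to $\Delta$.

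Exactly one boundary circle lies on $H_P$, and there it surrounds $N\cap H_P$. By Lemma~\ref{lem:loops}, its image is freely homotopic to $Q$, while the images of all the other boundary circles are null-homotopic in $K$. Hence $Q$ is null-homotopic in $K$. This contradicts Lemmas~\ref{lem:transfer} and~\ref{lem:isolated}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Theorem~\ref{thm:main} shows that (2) implies (1). If (1) holds, then $\Lambda$ is a full subgraph of both $L^1$ and $L^2$. The graph $L^2$ contains no cube, since the six squares of a cube would bound faces covering the whole sphere. So $\Lambda$ omits a vertex of the cube $L^1$, which gives (2).
\end{proof}

\section{Right-angled Artin groups on planar graphs}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Lemma~\ref{lem:core} shows that (1) implies (2), and Lemma~\ref{lem:commutator} shows that (3) implies (1). Let $\Lambda\subset S^2$ be a subgraph as in (2). Among the closed disks that are bounded by a square of $\Lambda$ and have a vertex of $\Lambda$ in their interior, choose a minimal one $D$. Let $Q$ be its boundary and put $L=\Lambda\cap D$. Squares have no chords, so by minimality every square of $L$ other than $Q$ bounds a face of $\Lambda$ inside $D$.

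An interior vertex of $D$ cannot have two neighbors on $Q$. They would be opposite vertices of $Q$, the path through the interior vertex would cut $D$ into two faces, and that vertex would have degree two. It follows that every square of $\Lambda$ through an interior vertex stays in $D$. Each edge of $L$ outside $Q$ has an interior endpoint, so it lies on two faces bounded by squares. Every face inside $D$ has such an edge in its boundary. Hence all faces of $L$ are disks bounded by squares, and all squares of $L$ bound faces.

If $L$ had a vertex of degree two, the two faces at that vertex would form a $K_{2,3}$. Then $L=K_{2,3}$, and the interior vertex of $D$ would have degree two in $\Lambda$. So $L$ is polyhedral, and Theorem~\ref{thm:andreev} applies. Finally, if $L$ has $n$ vertices then it has $2n-4$ edges. This is the maximum for a triangle-free planar graph, so $L$ is full in $\gam$.
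\end{proof}

\section{Right-angled Artin groups and periodic tilings}

A \emph{Wang tile} is a unit square with colored sides. A tiling by a set of Wang tiles places a translate of one of them on each cell of the standard grid, so that colors match along shared sides. It is \emph{periodic} if it is invariant under a finite index subgroup of $\Z^2$. We use the following theorem of Gurevich--Koryakov~\cite{GK}:

\begin{thm}\label{thm:GK}
There is no algorithm which decides whether a finite set of Wang tiles admits a periodic tiling.
\end{thm}

We first restate this in terms of reflections. Let $Q=(a_1,a_2,a_3,a_4)$ be a square. A \emph{tile system} is a nonempty finite set $T$, together with maps $\kappa_i$ from $T$ to a set of colors and maps $\epsilon_i\colon T\longrightarrow\Z/2$, for $1\leq i\leq 4$. A \emph{solution} is a map $\tau\colon W(Q)\longrightarrow T$ such that
\[\kappa_i(\tau(ga_i))=\kappa_i(\tau(g))\quad\text{and}\quad\epsilon_i(\tau(ga_i))\neq\epsilon_i(\tau(g))\]
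for all $g$ and $i$. It is \emph{periodic} if it is invariant under left multiplication by a finite index subgroup of $W(Q)$.

\begin{lemma}\label{lem:system}
There is no algorithm which decides whether a tile system has a periodic solution.
\end{lemma}
\begin{proof}
Let $a_1,\ldots,a_4$ act on the plane as the reflections in the left, bottom, right and top sides of $[0,1]^2$. This identifies $W(Q)$ with the set of cells of the grid. Given a set of Wang tiles, let $T$ consist of the triples $(w,p,q)$, where $w$ is a tile and $p,q\in\Z/2$. Put $\epsilon_1=\epsilon_3=p$ and $\epsilon_2=\epsilon_4=q$. Let $\kappa_1$ and $\kappa_3$ record the left and right colors of $w$, in this order if $p=0$ and in the opposite order if $p=1$, and let both also record $q$. Let $\kappa_2$ and $\kappa_4$ record the bottom and top colors, ordered in the same way according to $q$, and let both also record $p$.

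In a solution, $(p,q)$ is the position of the cell modulo $2$, up to an additive constant. We can make that constant zero by translating the solution by an element of $W(Q)$. The solutions with constant zero are exactly the Wang tilings, and the two notions of periodicity agree.
\end{proof}

We now build a graph from a tile system $T$. Let $L=L^{11}$. Each of the six sides of $[0,11]^3$ has a central unit square; call these faces $Q=(a_1,a_2,a_3,a_4)$ and $F_0,\ldots,F_4$. Let $U_i$ be the set of the two neighbors of $a_i$ outside $Q$, and let $U=\bigcup_i U_i$. Each $u\in U_i$ has exactly one neighbor $u'$ in $U$, and they lie on a face $(a_i,u,u',a_j)$. The set $R$ of vertices outside $Q\cup U$ spans a connected subgraph. For $1\leq i\leq4$, let $D_i$ be the pair of opposite vertices of $F_i$ at odd distance from $a_i$. Let $\epsilon_0$ be the zero function on $T$.

Take a copy $L_t$ of $L$ for each $t\in T$, and write $v_t$ for the copy of a vertex $v$; we say that $v_t$ lies \emph{over} $v$. Identify all the copies of $Q$. For $u\in U_i$, identify $u_s$ with $u_t$ whenever $\kappa_i(s)=\kappa_i(t)$. Then add the following edges, and merge any multiple edges:
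\begin{enumerate}[(a)]
\item $u_su'_t$, for every edge $uu'$ of $L$ with both ends in $U$ and all $s,t\in T$;
\item $v_sv'_t$, for every edge $vv'$ of $F_i$ and all $s\neq t$ with $\epsilon_i(s)=\epsilon_i(t)$, where $0\leq i\leq 4$;
\item $a_iv_t$, for every $v\in D_i$ and $t\in T$, where $1\leq i\leq 4$.
\end{enumerate}
The resulting graph $\gam_T$ is computable from $T$. It projects to the bipartite graph $L^+$ obtained from $L$ by joining each $a_i$ to $D_i$, so it is bipartite. Informally, $L_t$ is a polyhedron carrying the tile $t$, and the polyhedra around the cusp $Q$ will spell out a solution.

\begin{lemma}\label{lem:construct}
If $T$ has a periodic solution, then a finite index subgroup of $W(L)$ embeds in $W(\gam_T)$.
\end{lemma}
\begin{proof}
For a graph $\Theta$ containing $Q$ as a full subgraph, define a graph $\widehat\Theta$ as follows. Its vertices are symbols $[g,v]$, where $g\in W(Q)$ and $v$ is a vertex outside $Q$, subject to $[g,v]=[ga_i,v]$ whenever $a_i$ is adjacent to $v$. Its edges join $[g,v]$ to $[g,w]$ whenever $v$ is adjacent to $w$. The group $W(Q)$ acts on $\widehat\Theta$ on the left. Comparing presentations shows that
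\[W(\Theta)\cong W(\widehat\Theta)\rtimes W(Q),\]
with $[g,v]$ corresponding to $gvg^{-1}$.

Let $\tau$ be a solution that is invariant under a finite index subgroup $\Pi$, and put $\phi[g,v]=[g,v_{\tau(g)}]$. By the condition on the $\kappa_i$, this is a well-defined, $\Pi$--equivariant map of graphs $\widehat L\longrightarrow\widehat{\gam}_T$. The only identifications in the target that are absent from the source are $[g,v_t]=[ga_i,v_t]$ for $v\in D_i$. Since $\tau(g)\neq\tau(ga_i)$, the map $\phi$ is injective.

We claim that $\phi$ is an isomorphism onto a full subgraph. Suppose that $\phi[g,v]$ and $\phi[g',w]$ are adjacent. Then $v_{\tau(g)}$ is adjacent to $w_{\tau(g')}$, so $vw$ is an edge of $L$. If neither $v$ nor $w$ lies in any $D_i$, then $[g,v]=[k,v]$ and $[g',w]=[k,w]$ for some $k$, and these are adjacent. If $v\in D_i$, then $w_{\tau(g')}$ has no neighbor in $Q$, so $g'\in\{g,ga_i\}$. The adjacency of $v_{\tau(g)}$ and $w_{\tau(g')}$ forces $\epsilon_i(\tau(g))=\epsilon_i(\tau(g'))$. Hence $g'=g$, which proves the claim.

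It follows that $W(\widehat L)\rtimes\Pi$ embeds in $W(\widehat\gam_T)\rtimes W(Q)$.
\end{proof}

For the converse we need to list the complete bipartite subgraphs of $\gam_T$. For a face $F$ of $L$ and $t\in T$, the \emph{block} $B(F,t)$ is spanned by the vertices $v_s$ with $v\in F$, where $s$ ranges over
\begin{itemize}
\item all of $T$, if $F$ contains an edge of $Q$;
\item the elements with $\kappa_i(s)=\kappa_i(t)$, if $F\cap Q=\{a_i\}$;
\item the elements with $\epsilon_i(s)=\epsilon_i(t)$, if $F=F_i$;
\item $t$ alone, for every other face.
\end{itemize}
When $F=F_i$ with $i\geq1$, we also include $a_i$ in the block. Each block is a complete bipartite graph, whose two parts we call its \emph{sides}.

\begin{lemma}\label{lem:blocks}
Two distinct vertices of $\gam_T$ have more than one common neighbor if and only if they lie on one side of a block. In that case, their common neighbors form the other side.
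\end{lemma}
\begin{proof}
Consider first two vertices $v_s\neq v_t$ over the same vertex $v$. If $v\in U_i$, their common neighbors are $a_i$ and the vertices over the neighbor of $v$ in $U$. If $v\in F_i$, their common neighbors form a side of $B(F_i,t)$ when $\epsilon_i(s)=\epsilon_i(t)$, and there is at most one otherwise. For any other $v$, the common neighbors lie over $U$. There are two of them exactly when $v$ is adjacent to both vertices of some $U_i$ and $\kappa_i(s)=\kappa_i(t)$, and otherwise there is at most one. The lemma holds in each case.

Now let $x,y$ lie over distinct vertices and have two common neighbors. Then their projections have two common neighbors in $L^+$. This is clear if the two neighbors have distinct projections, and it follows from the first paragraph otherwise. Every square of $L^+$ is a face of $L$ or lies in some $F_i\cup\{a_i\}$. So $x$, $y$ and all their common neighbors lie over a single face $F$, with $a_i$ added if $F=F_i$ and $i\geq 1$.

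For the first three kinds of face, the subgraph lying over this set is a single block or a union of blocks meeting only in $a_i$, and the lemma follows. For the fourth kind, each diagonal of $F$ contains a vertex $v\in R$ outside $F_0,\ldots,F_4$. For such a vertex, $v_t$ has exactly two neighbors over $F$, both in $L_t$. Applying this to one of $x,y$ and then to one of their common neighbors, we see that these four vertices form the copy of $F$ in some $L_t$.
\end{proof}

Consequently, two joined sets with at least two elements each lie in the two sides of a block, and this block is determined by any two vertices of either set.

Suppose now that $A(\gam_T)$ contains a hyperbolic $3$--manifold group $G$, with cusp flats as in Section~\ref{sec:flats}. A vertex $g$ of a cusp flat is a \emph{corner} if the four edges of the flat at $g$ have distinct labels. These labels form a square of $\gam_T$, and the alphabets of the flat lie in the two sides of the unique block containing that square. Let $Z(g)$ be the set of squares arising from the cusp flats with a corner at $g$. It depends only on the $G$--orbit of $g$, and it has two further properties.
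\begin{enumerate}
\item[(Z1)] Distinct flats with a corner at $g$ give squares in distinct blocks.
\item[(Z2)] Every edge of $\gam_T$ lies in an even number of squares of $Z(g)$.
\end{enumerate}
The first follows from Lemma~\ref{lem:independent}. For the second, fix an edge $ab$, and count the pairs consisting of a cusp flat and a $2$--cell of it at $g$ with labels $a,b$. The total is even by Lemma~\ref{lem:even}. A flat without a corner at $g$ contributes an even number. A flat with a corner at $g$ contributes one if its square contains $ab$, and zero otherwise.

\begin{lemma}\label{lem:one-tile}
If $Z(g)$ is nonempty, then it is the set of faces of $L_t$ for a unique $t\in T$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the union of the squares in $Z(g)$. By (Z1) and (Z2), each edge of $\Lambda$ lies in at least two blocks. So $\Lambda$ has no edges of type (b) or (c).

Suppose that $v_t\in\Lambda$ with $v\in R$. The blocks containing $v_t$ are the $B(F,t)$, where $F$ runs over the faces at $v$. A square of $Z(g)$ through $v_t$ that lies in $B(F,t)$ must use the two edges at $v_t$ of the copy of $F$ in $L_t$. Applying (Z1) and (Z2) around $v$, we find such a square for every face at $v$. Since $R$ is connected, the same holds at $w_t$ for every $w\in R$. In particular, the unique square of $Z(g)$ in $B(F_0,t)$ is the copy of $F_0$ in $L_t$. The block $B(F_0,t)$ does not depend on $t$. So there is a single $t$ such that all vertices of $\Lambda$ over $R$ lie in $L_t$; if there are no such vertices, take any $t$.

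Let $u\in U_i$, and suppose that $\Lambda$ contains a vertex $u_s\neq u_t$. This vertex has no neighbor in $\Lambda$ over $R$. Its neighbors in $\Lambda$ therefore lie on one side of the block of the face $(a_i,u,u',a_j)$. By Lemma~\ref{lem:blocks}, all squares of $Z(g)$ through $u_s$ lie in that block, which contradicts (Z1) and (Z2).

Thus $\Lambda\subseteq L_t$, and $Z(g)$ is a nonempty set of faces of $L_t$. By (Z2), it contains every face.
\end{proof}

\begin{lemma}\label{lem:extract}
If $A(\gam_T)$ contains a hyperbolic $3$--manifold group, then $T$ has a periodic solution.
\end{lemma}
\begin{proof}
The labels along any grid line of a cusp flat are periodic, and they are not constant by Lemma~\ref{lem:core}. So every cusp flat has corners. Let $x$ be a corner and let $v$ be a vertex of its square. Following the edges labelled $v$ from $x$ until the label changes, we reach a second corner. By convexity, these are the only two corners of the flat in $x\langle v\rangle$. Their squares share $v$ and both neighbors of $v$.

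By Lemma~\ref{lem:one-tile}, some cusp flat $\Phi=\Phi_P$ has a corner with square $Q$. As $Q$ is a block, the alphabets of $\Phi$ are $\{a_1,a_3\}$ and $\{a_2,a_4\}$. The corners of $\Phi$ form a rectangular array. We index them as $x_g$, with $g\in W(Q)$, so that $x_{ga_i}$ is the second corner in $x_g\langle a_i\rangle$. Define $\tau(g)$ by requiring that $Z(x_g)$ be the set of faces of $L_{\tau(g)}$. The action of $P$ on the corners has finitely many orbits, preserves $Z$, and commutes with the right action of $W(Q)$ on the indices. Hence $\tau$ is invariant under left multiplication by a finite index subgroup.

To see that $\tau$ is a solution, fix $g$ and $i$, and write $x=x_g$, $y=x_{ga_i}$, $s=\tau(g)$ and $t=\tau(ga_i)$. Choose $u\in U_i$. Some cusp flat has a corner at $x$ with square $(a_i,u_s,u'_s,a_j)$. Let $y'$ be its second corner in $x\langle a_i\rangle$, so that $u_s$ lies on a square of $Z(y')$. By Lemma~\ref{lem:one-tile}, we have $Q\in Z(y')$. The corresponding flat meets $xA(Q)$, so it is $\Phi$ by Lemma~\ref{lem:independent}. Hence $y'=y$ and $u_s=u_t$, which means that $\kappa_i(s)=\kappa_i(t)$.

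Finally, suppose that $\epsilon_i(s)=\epsilon_i(t)$, so that $B=B(F_i,s)=B(F_i,t)$. Consider the cusp flat whose square at $x$ is the copy of $F_i$ in $L_s$, and the one whose square at $y$ is the copy of $F_i$ in $L_t$. Their alphabets lie in the sides of $B$. Since $a_i\in B$, both flats meet $xA(B)$, so they coincide by Lemma~\ref{lem:independent}. By convexity, this flat contains the segment from $x$ to $y$. It then has an edge labelled $a_i$ at $x$, although its square at $x$ does not contain $a_i$. This contradiction shows that $\epsilon_i(s)\neq\epsilon_i(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
If $T$ has a periodic solution, then $W(\gam_T)$ contains a hyperbolic $3$--manifold group, by Lemma~\ref{lem:construct} and Theorem~\ref{thm:andreev}. If $W(\gam_T)$ contains such a group, then so does $A(\gam_T)$, by Lemma~\ref{lem:commutator}. If $A(\gam_T)$ contains such a group, then $T$ has a periodic solution, by Lemma~\ref{lem:extract}. The three conditions are therefore equivalent, and the first is undecidable by Lemma~\ref{lem:system}.
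\end{proof}

\section*{AI disclosure}
The arguments and the text of this note were produced by an AI system.

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{Andreev} E.~M. Andreev, \emph{Convex polyhedra of finite volume in Loba\v{c}evski\u{\i} space}, Mat. Sb. \textbf{83 (125)} (1970), 256--260.

\bibitem{Atkinson} C.~K. Atkinson, \emph{Volume estimates for equiangular hyperbolic Coxeter polyhedra}, Algebr. Geom. Topol. \textbf{9} (2009), 1225--1254.

\bibitem{Bridson} M.~R. Bridson, \emph{On the subgroups of right-angled Artin groups and mapping class groups}, Math. Res. Lett. \textbf{20} (2013), 203--212.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Charney} R.~Charney, \emph{An introduction to right-angled Artin groups}, Geom. Dedicata \textbf{125} (2007), 141--158.

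\bibitem{Droms} C.~Droms, \emph{A complex for right-angled Coxeter groups}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2305--2311.

\bibitem{GK} Yu.~Sh. Gurevich and I.~O. Koryakov, \emph{Remarks on Berger's paper on the domino problem}, Siberian Math. J. \textbf{13} (1972), 319--321.

\bibitem{HNT} M.~Haulmark, H.~T. Nguyen and H.~C. Tran, \emph{On the relative hyperbolicity and manifold structure of certain right-angled Coxeter groups}, arXiv:1708.07818.

\bibitem{Hoda} N.~Hoda, \emph{Quadric complexes}, Michigan Math. J. \textbf{69} (2020), 241--271.

\bibitem{JS} T.~Januszkiewicz and J.~\'Swi\c{a}tkowski, \emph{Filling invariants of systolic complexes and groups}, Geom. Topol. \textbf{11} (2007), 727--758.

\bibitem{Kazachkov} I.~Kazachkov, \emph{The membership problem for right-angled Artin groups and mapping class groups}, arXiv:2611.37215.

\bibitem{Koberda} T.~Koberda, \emph{Right-angled Artin groups of large girth and finite volume hyperbolic $3$--manifold groups}, arXiv:2607.01652.

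\bibitem{SDS} H.~Servatius, C.~Droms and B.~Servatius, \emph{Surface subgroups of graph groups}, Proc. Amer. Math. Soc. \textbf{106} (1989), 573--578.

\bibitem{WiseCBMS} D.~T. Wise, \emph{From riches to raags: $3$--manifolds, right-angled Artin groups, and cubical geometry}, CBMS Regional Conference Series in Mathematics 117, Amer. Math. Soc., 2012.

\bibitem{Wise} D.~T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Annals of Mathematics Studies 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
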